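\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the survival asymptotics for a class of subcritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a subcritical branching process in an iid random environment, and suppose that the logarithm $X$ of the conditional mean offspring number has density
\begin{equation*}
p_X(x)=x^{-\beta-1}l_0(x)e^{-\rho x}
\end{equation*}
for large $x$, with $\beta>2$, $\rho\in(0,1)$, $l_0$ slowly varying and $\mathbb{E}[Xe^{\rho X}]<0$. Bansaye and Vatutin determined the decay of the survival probability, the Yaglom limit and the conditioned environment in this regime. We obtain these results by dominated convergence, without fluctuation theory, conditioned random walks or local limit theorems. We also show that the constant in the asymptotics is positive if and only if a $k\log k$ condition holds after an exponential change of measure. The same condition under the original measure is not sufficient.
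\end{abstract}

\section{Introduction}

We work with the branching processes in random environment of Smith and Wilkinson \cite{SW}. Let $\mathfrak{e}$ be a random probability measure on $\{0,1,2,\ldots\}$, and let the environment $\mathcal{E}=(\mathfrak{e}_1,\mathfrak{e}_2,\ldots)$ consist of independent copies of $\mathfrak{e}$. The population starts with $Z_0=1$ individual. Given $\mathcal{E}$, the $Z_{n-1}$ members of generation $n-1$ reproduce independently according to $\mathfrak{e}_n$. If $f,f_1,f_2,\ldots$ are the generating functions of $\mathfrak{e},\mathfrak{e}_1,\mathfrak{e}_2,\ldots$, then, with $0^0=1$,
\begin{equation}
\mathbb{E}\left[s^{Z_n}\,|\,\mathcal{E}\right]=f_1\circ\cdots\circ f_n(s),\qquad 0\leq s\leq 1. \label{GF}
\end{equation}
The variables $X=\log f'(1)$ and $X_n=\log f_n'(1)$ are assumed to be finite. The associated random walk is
\begin{equation*}
S_0=0,\qquad S_n=X_1+\cdots+X_n .
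\end{equation*}

In the subcritical case $\mathbb{E}[X]<0$, the decay of $\mathbb{P}(Z_n>0)$ depends on how $\varphi(t)=\mathbb{E}[e^{tX}]$ reaches its minimum over $[0,1]$. When $\varphi$ is finite on this interval, the sign of $\varphi'(1)$ separates the weakly, intermediately and strongly subcritical regimes, which are treated in \cite{GKV,ABKV1,ABKV2,AGKV}. Vatutin and Zheng \cite{VZ} considered regularly varying tails, for which $\varphi(t)=\infty$ for all $t>0$. There survival is caused by one early big jump of the walk, as in Durrett's theorem \cite{Du} on walks with negative drift conditioned to stay positive.

Bansaye and Vatutin \cite{BV} studied the situation in which $\varphi$ decreases up to a point $\rho\in(0,1)$ and is infinite beyond it. Their proof locates the minimum of the walk and then confines, one after another, its depth, the final value, the time of the big jump, the position before the jump and the size of the jump. It rests on the companion paper \cite{BVrw}, which uses a local large deviation theorem, the Baxter identity and a theorem of Chover, Ney and Wainger. Further local estimates for such walks are given by Denisov, Vatutin and Wachtel \cite{DVW}. Xu \cite{Xu} treats the same regime, under weaker tail assumptions, for exponential functionals of random walks. This covers geometric offspring laws, and the method is again fluctuation theory.

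The purpose of this note is to show that the results of \cite{BV} need none of this machinery.

\section{Main results}

We use the two hypotheses of \cite{BV}. All references to that paper follow its arXiv version.

\medskip
\textbf{Hypothesis A.} On some half-line $[x_0,\infty)$ the variable $X$ has density
\begin{equation*}
p_X(x)=\frac{l_0(x)}{x^{\beta+1}}e^{-\rho x},
\end{equation*}
with $l_0$ slowly varying, $\beta>2$ and $\rho\in(0,1)$. Moreover, $\mathbb{E}[Xe^{\rho X}]<0$.
\medskip

Put
\begin{equation*}
m=\varphi(\rho),\qquad a=-m^{-1}\mathbb{E}\left[Xe^{\rho X}\right]>0 .
\end{equation*}
Let $\mathbf{P}$, with expectation $\mathbf{E}$, be the measure under which the $\mathfrak{e}_n$ are iid and the law of $\mathfrak{e}$ is reweighted by $m^{-1}e^{\rho X}$. Write $\mathbb{P}^{[x]}$ and $\mathbb{E}^{[x]}$ for the conditional law of $\mathfrak{e}$ given $X=x$ and its expectation.

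\medskip
\textbf{Hypothesis B.} There is a random Laplace transform $g$, with $g(0)=1$ and $g(\lambda)<1$ for $\lambda>0$, such that for each $\lambda\geq0$ the law of $f(\exp\{-\lambda e^{-x}\})$ under $\mathbb{P}^{[x]}$ converges weakly to the law of $g(\lambda)$ as $x\to\infty$.
\medskip

The hypothesis of \cite{BV}, made precise there in Section 4.1 as Hypothesis B$'$, requires weak convergence of the whole random function of $\lambda$, and so implies ours. We take $g$ independent of the environment and write $\mathbb{E}^{\ast}$ for integration over $g$ alone. Finally, set
\begin{equation*}
\eta=e^{-X}\sum_{k\geq1}\mathfrak{e}(\{k\})\,k\log k .
\end{equation*}

\begin{theorem}
\label{T1} Under Hypotheses A and B, the limit
\begin{equation*}
C_0=\lim_{n\to\infty}\frac{(an)^{\beta+1}}{m^{n-1}l_0(n)}\,\mathbb{P}(Z_n>0)
\end{equation*}
exists and is finite. It is positive if and only if
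\begin{equation}
\mathbf{E}[\eta]=m^{-1}\mathbb{E}\left[e^{\rho X}\eta\right]<\infty, \label{Mom}
\end{equation}
and then
\begin{equation}
\mathbb{P}(Z_n>0)\sim C_0\,\rho\, m^{n-1}e^{\rho an}\,\mathbb{P}(X>an)\sim C_0\,m^{n-1}\frac{l_0(n)}{(an)^{\beta+1}}. \label{As}
\end{equation}
\end{theorem}

This is Theorem 1 of \cite{BV}, with two corrections. First, the moment assumptions are printed there as
\begin{equation}
\mathbb{E}\left[-\log(1-\mathfrak{e}(\{0\}))\right]<\infty,\qquad \mathbb{E}[\eta]<\infty, \label{MomBV}
\end{equation}
but the proof uses them under $\mathbf{P}$, when it applies a theorem of Athreya and Karlin \cite{AK}. Read under $\mathbf{P}$, the second assumption is (\ref{Mom}) and the first is superfluous. Read under $\mathbb{P}$, they do not give $C_0>0$, as Example 2 below shows. Since (\ref{Mom}) is necessary, Theorem \ref{T1} covers every process satisfying Hypotheses A and B for which the asserted asymptotics is true. Second, the last member of (\ref{As}) carries an extra factor $\rho$ in the statement of \cite{BV}. This is a misprint, and the computation in their Section 6 agrees with (\ref{As}).

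Here is the idea of the proof. Under $\mathbf{P}$ we have to evaluate the mean of $\mathbb{P}(Z_n>0\,|\,\mathcal{E})e^{-\rho S_n}$. We split according to the time $j$ of the first jump of order $n$, and take $v=S_n-S_{j-1}$ as integration variable in place of that jump. The law of large numbers gives the pointwise limit of the normalized integrand. The first moment bound
\begin{equation*}
\mathbb{P}(Z_n>0\,|\,\mathcal{E})\leq\min\left(1,e^{S_{j-1}},e^{S_{j-1}+v}\right)
\end{equation*}
gives a majorant that does not depend on $n$. This majorant is integrable in $v$ because $0<\rho<1$, and summable in $j$ because the drift is negative.

Several ingredients are not new. The change of measure and the time reversal are standard \cite{GKV}, and the splitting at a big jump is used in \cite{Du,VZ}. The variable $v$ appears in \cite{BV} after all the truncations have been made, and integration over the jump is used for upper bounds in \cite{BVrw}. Our contribution is to make this substitution first and to observe that one global majorant then replaces the truncations and the study of the minimum.

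The same computation gives the Yaglom limit.

\begin{theorem}
\label{T2} Assume Hypotheses A and B and (\ref{Mom}). Then $\mathbb{E}[s^{Z_n}\,|\,Z_n>0]$ converges to the generating function $\Omega(s)$ of a proper nondegenerate law on $\{1,2,\ldots\}$.
\end{theorem}

To identify the limits, put $f_{n,n}=Id$ and, for $j<n$,
\begin{equation*}
f_{j,n}=f_{j+1}\circ\cdots\circ f_n,\qquad f_{n,j}=f_n\circ\cdots\circ f_{j+1}.
\end{equation*}
By convexity,
\begin{equation}
1-f_k(s)\leq e^{X_k}(1-s). \label{Conv}
\end{equation}
Hence, for $s\in[0,1)$, the ratio
\begin{equation*}
W_{n,j}(s)=\frac{1-f_{n,j}(s)}{e^{S_n-S_j}}
\end{equation*}
decreases, as $n\to\infty$, to a limit $W_j(s)\in[0,1-s]$. This limit is independent of $\mathfrak{e}_1,\ldots,\mathfrak{e}_j$ and is distributed as $W(s):=W_0(s)$. Define
\begin{equation*}
K_j=m^{1-j}\int_{-\infty}^{\infty}\mathbb{E}\left[1-f_{0,j-1}(g(e^v))\right]e^{-\rho v}dv,\qquad K=\sum_{j\geq1}K_j .
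\end{equation*}
Every $K_j$ is positive because $g(e^v)<1$. We shall see that $K<\infty$ and
\begin{equation}
C_0=K\,\mathbf{E}\left[W(0)^{\rho}\right],\qquad \Omega(s)=1-\frac{\mathbf{E}[W(s)^{\rho}]}{\mathbf{E}[W(0)^{\rho}]}. \label{Const}
\end{equation}

The last two statements concern the conditioned environment and correspond to Theorem 3 and Corollary 4 of \cite{BV}. They involve the weight
\begin{equation*}
R_j(v,s)=e^{-\rho(S_{j-1}+v)}\,\mathbb{E}^{\ast}\left[1-f_{0,j-1}\big(g(e^vW_j(s))\big)\right]
\end{equation*}
and the vectors
\begin{align*}
Y_{j,n}&=(X_1,\ldots,X_{j-1},\,S_n-S_{j-1},\,X_{j+1},\ldots,X_n),\\
\tilde Y_{j,n}(v)&=(X_1,\ldots,X_{j-1},\,v,\,X_n,\ldots,X_{j+1}).
\end{align*}

\begin{theorem}
\label{T3} Assume Hypotheses A and B and (\ref{Mom}), and fix $j\geq1$. As $n\to\infty$,

i) $\mathbb{P}(X_j\geq an/2\,|\,Z_n>0)\to\pi_j:=K_j/K$;

ii) for uniformly bounded measurable functions $F_n:\mathbb{R}^n\to\mathbb{R}$,
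\begin{equation*}
\mathbb{E}\left[F_n(Y_{j,n})\,|\,Z_n>0,X_j\geq an/2\right]-\frac{1}{C_0\pi_j}\,\mathbf{E}\int_{-\infty}^{\infty}F_n(\tilde Y_{j,n}(v))R_j(v,0)\,dv\to0 .
\end{equation*}
\end{theorem}

\begin{corollary}
\label{Cor} Under the same assumptions, let $\varkappa$ be the first index $i$ with $X_i\geq an/2$. Then $\mathbb{P}(\varkappa=j\,|\,Z_n>0)\to\pi_j$ for each $j$. Given $\{Z_n>0,X_j\geq an/2\}$, the variable $(X_{\varkappa}-an)/\sqrt n$ converges in law to a centered Gaussian variable $G$ with variance $\mathbf{E}[(X+a)^2]$.
\end{corollary}

\section{Examples}

In both examples $X$ is any integrable variable satisfying Hypothesis A, and $\mathfrak{e}$ is a function of $X$. Note that $\eta$ is the mean of $\log k$ under the size-biased offspring law, whose generating function is $sf'(s)/f'(1)$.

\medskip
\noindent\emph{Example 1.} Let $\mathfrak{e}$ be Poisson or geometric with mean $e^X$. Hypothesis B holds with $g(\lambda)=e^{-\lambda}$ or $g(\lambda)=1/(1+\lambda)$, respectively. The size-biased law has mean at most $1+2e^X$. By Jensen's inequality $\eta\leq\log3+X^+$, so (\ref{Mom}) holds.

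\medskip
\noindent\emph{Example 2.} We show that (\ref{MomBV}) cannot replace (\ref{Mom}). Let $N=\lceil\exp(e^{\rho X})\rceil$ and
\begin{equation*}
f(s)=\exp\left\{-\frac{e^X}{2}(1-s)-\frac{e^X}{2N}(1-s^N)\right\}.
\end{equation*}
Then $f'(1)=e^X$. Since $e^X/N\to0$ as $X\to\infty$, we have $f(\exp\{-\lambda e^{-X}\})\to e^{-\lambda/2}$ locally uniformly in $\lambda$. Thus Hypothesis B holds, also in the form B$'$ of \cite{BV}. The size-biased law has generating function $f(s)(s+s^N)/2$. It gives mass at least $1/2$ to $[N,\infty)$ and has mean at most $e^X+N$, whence
\begin{equation*}
\tfrac12e^{\rho X}\leq\eta\leq\log(e^X+N)\leq\log3+X^++e^{\rho X}.
\end{equation*}
Also $1-f(0)\geq1-\exp(-e^X/2)\geq(1\wedge e^X)/3$. So both conditions in (\ref{MomBV}) are satisfied. However, $\mathbb{E}[e^{\rho X}\eta]\geq\varphi(2\rho)/2=\infty$, and Theorem \ref{T1} gives $C_0=0$.

\section{Preliminaries}

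From now on Hypotheses A and B are in force.

\subsection{Change of probability measure}

For every bounded function $Y$ of $\mathfrak{e}_1,\ldots,\mathfrak{e}_n$,
\begin{equation}
\mathbb{E}[Y]=m^n\,\mathbf{E}\left[Ye^{-\rho S_n}\right]. \label{CM}
\end{equation}
Under $\mathbf{P}$ the variable $X$ has mean $-a$ and, on $[x_0,\infty)$, density
\begin{equation*}
\mathbf{p}(x)=m^{-1}l_0(x)x^{-\beta-1}.
\end{equation*}
We have $\mathbf{E}[X^2]<\infty$, because $\beta>2$ and $x^2e^{\rho x}$ is bounded on $(-\infty,x_0]$.

Set $b_n=\mathbf{p}(an)$. The uniform convergence theorem \cite[Theorem 1.5.2]{BGT} states that $\mathbf{p}(\theta y)/\mathbf{p}(y)\to\theta^{-\beta-1}$ as $y\to\infty$, uniformly in $\theta\geq\theta_0$ for each $\theta_0>0$. Consequently, for each $\delta>0$,
\begin{equation}
\sup_{x>\delta n}\mathbf{p}(x)=O(b_n),\qquad\text{and}\qquad \mathbf{p}(x_n)\sim b_n\ \text{ if }x_n/n\to a. \label{RV}
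\end{equation}
It also gives
\begin{equation}
\rho e^{\rho an}\,\mathbb{P}(X>an)=m\int_0^{\infty}\mathbf{p}(an+u)\,\rho e^{-\rho u}du\sim mb_n\sim\frac{l_0(n)}{(an)^{\beta+1}}. \label{Tail}
\end{equation}

The weight $m^{-1}e^{\rho X}$ depends on $X$ only, so $\mathbb{P}^{[x]}$ is also the conditional law of $\mathfrak{e}$ under $\mathbf{P}$. We use Hypothesis B in the following form. If $x_n\to\infty$, $s_n\in[0,1]$ and $e^{x_n}(1-s_n)\to\lambda\in[0,\infty)$, then for every continuous $h$ on $[0,1]$
\begin{equation}
\mathbb{E}^{[x_n]}\left[h(f(s_n))\right]\to\mathbb{E}^{\ast}\left[h(g(\lambda))\right]. \label{B}
\end{equation}
Indeed, $f$ is $e^{x_n}$-Lipschitz under $\mathbb{P}^{[x_n]}$, and $e^{x_n}|s_n-\exp\{-\lambda e^{-x_n}\}|\to0$.

\subsection{An estimate for the random walk}

Fix $\delta=a/(4\beta+8)$ and put
\begin{equation*}
Q_n=\left(1\wedge e^{S_n}\right)^{1-\rho}.
\end{equation*}
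Apart from the law of large numbers, the next lemma is all that Theorems \ref{T1}--\ref{T3} require of the walk. Its proof is the truncation argument of Fuk and Nagaev \cite{FN}.

\begin{lemma}
\label{Lrw} For all large $n$,
\begin{equation*}
\mathbf{E}\Big[Q_n;\ \max_{i\leq n}X_i\leq\delta n\Big]\leq n^{-\beta-2}.
\end{equation*}
Moreover, $\sum_{n\geq0}\mathbf{E}[Q_n]<\infty$.
\end{lemma}

\begin{proof}
Let $t=(\log n)/(2\delta n)$. The polynomial $1+y+\sqrt n\,y^2$ is positive on $\mathbb{R}$, and by Taylor's formula it is at least $e^y$ for $y\leq\frac12\log n$. Since $t\sqrt n\to0$, for large $n$
\begin{equation*}
\mathbf{E}\left[e^{tX};X\leq\delta n\right]\leq1-at+\sqrt n\,t^2\,\mathbf{E}[X^2]\leq e^{-at/2}.
\end{equation*}
As soon as $t\leq1-\rho$ we have $Q_n\leq e^{tS_n}$, so the expectation in the lemma is at most $e^{-atn/2}=n^{-\beta-2}$. It follows that $\mathbf{E}[Q_n]\leq n^{-\beta-2}+n\mathbf{P}(X>\delta n)$, which is summable because $\mathbf{E}[X^2]<\infty$.
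\end{proof}

\subsection{Positivity of $W$}

The moment condition enters only through the next lemma. Criteria of this kind are classical: see \cite{HSV} for a constant environment and \cite{AK} for sufficient conditions in a random one. We include a proof.

\begin{lemma}
\label{LW} Let $s\in[0,1)$. If (\ref{Mom}) holds, then $W(s)>0$ $\mathbf{P}$-a.s. Otherwise $W(s)=0$ $\mathbf{P}$-a.s.
\end{lemma}

\begin{proof}
For $u\in(0,1]$ let
\begin{equation*}
r_n(u)=\frac{1-f_n(1-u)}{e^{X_n}u}=\sum_{k\geq1}ke^{-X_n}\mathfrak{e}_n(\{k\})\,\frac{1-(1-u)^k}{ku}.
\end{equation*}
The last fraction equals $k^{-1}\sum_{i=0}^{k-1}(1-u)^i$. It is nonincreasing in $u$, belongs to $(0,1]$, and lies between $1-ku$ and $1/(ku)$. So $r_n$ is nonincreasing with values in $(0,1]$, and
\begin{equation*}
\tfrac12\,\mathbf{P}(u\xi\geq2)\leq\mathbf{E}[1-r_n(u)]\leq\mathbf{E}[1\wedge u\xi],
\end{equation*}
where $\xi$ has law $\mathbf{P}(\xi=k)=\mathbf{E}[ke^{-X}\mathfrak{e}(\{k\})]$. Take $u=e^{-cn}$ with $c>0$. The sums over $n$ of $1\{e^{-cn}\xi\geq2\}$ and of $1\wedge e^{-cn}\xi$ both equal $c^{-1}\log\xi+O(1)$, and $\mathbf{E}[\log\xi]=\mathbf{E}[\eta]$. Hence $\sum_n\mathbf{E}[1-r_n(e^{-cn})]$ is finite exactly when (\ref{Mom}) holds. The product of independent factors
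\begin{equation*}
\Pi_c=\prod_{n\geq1}r_n(e^{-cn})
\end{equation*}
is therefore a.s. positive under (\ref{Mom}), and has mean zero otherwise.

With $u_n=1-f_{n,0}(s)$ we have
\begin{equation*}
W(s)=(1-s)\prod_{n\geq1}r_n(u_{n-1}),\qquad W(s)e^{S_n}\leq u_n\leq e^{S_n}.
\end{equation*}
Almost surely $S_n/n\to-a$. Then $u_{n-1}\leq e^{-an/2}$ for large $n$, so $\Pi_{a/2}>0$ implies $W(s)>0$. Conversely, $W(s)>0$ implies $u_{n-1}\geq e^{-2an}$ for large $n$, and hence $\Pi_{2a}>0$.
\end{proof}

\section{Proofs}

In this section $s\in[0,1)$ is fixed, and integrals in $v$ are over $\mathbb{R}$.

\subsection{Integrating out the big jump}

Let $n$ be so large that $\delta n\geq x_0$. For $1\leq j\leq n$ and $v\in\mathbb{R}$, write $x=v-(X_{j+1}+\cdots+X_n)$ and set
\begin{equation*}
R_{n,j}(v,s)=1\{x>\delta n\}\,\frac{\mathbf{p}(x)}{b_n}\,e^{-\rho(S_{j-1}+v)}\,\mathbb{E}^{[x]}\left[1-f_{0,j-1}\big(f(f_{n,j}(s))\big)\right].
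\end{equation*}
Here $\mathbb{E}^{[x]}$ acts on $f$ alone, so $R_{n,j}(v,s)$ is a function of the $\mathfrak{e}_i$ with $i\neq j$. The majorant will be
\begin{equation*}
D_j(v)=e^{-\rho(S_{j-1}+v)}\min\left(1,e^{S_{j-1}},e^{S_{j-1}+v}\right).
\end{equation*}
For $q>0$ we have $\int(q\wedge e^y)e^{-\rho y}dy=q^{1-\rho}/(\rho(1-\rho))$. Taking $q=1\wedge e^{S_{j-1}}$ and using Lemma \ref{Lrw}, we obtain
\begin{equation}
\sum_{j\geq1}\mathbf{E}\int D_j(v)\,dv=\frac{1}{\rho(1-\rho)}\sum_{j\geq1}\mathbf{E}[Q_{j-1}]<\infty. \label{Dom}
\end{equation}

\begin{lemma}
\label{Lkey} (i) For every bounded measurable $F:\mathbb{R}^n\to\mathbb{R}$,
\begin{equation*}
\frac{\mathbb{E}\left[F(Y_{j,n})(1-s^{Z_n});X_j>\delta n\right]}{m^nb_n}=\mathbf{E}\int F(\tilde Y_{j,n}(v))\,R_{n,j}(v,s)\,dv .
\end{equation*}

(ii) There are constants $C$ and $n_0$ such that $0\leq R_{n,j}(v,s)\leq CD_j(v)$ for all $n\geq n_0$, $j\leq n$ and $v\in\mathbb{R}$.

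(iii) $\mathbf{P}$-a.s., $R_{n,j}(v,s)\to R_j(v,s)$ as $n\to\infty$ for all $j$ and $v$.
\end{lemma}

\begin{proof}
(i) By (\ref{GF}) and (\ref{CM}), the left-hand side equals
\begin{equation*}
b_n^{-1}\,\mathbf{E}\left[F(Y_{j,n})\big(1-f_{0,j-1}(f_j(f_{j,n}(s)))\big)e^{-\rho S_n};X_j>\delta n\right].
\end{equation*}
Reversing the order of $\mathfrak{e}_{j+1},\ldots,\mathfrak{e}_n$ preserves $\mathbf{P}$ and $S_n$. It turns $f_{j,n}$ into $f_{n,j}$ and $Y_{j,n}$ into $\tilde Y_{j,n}(S_n-S_{j-1})$. Now fix the $\mathfrak{e}_i$ with $i\neq j$ and integrate over $\mathfrak{e}_j$, whose law on $\{X_j>\delta n\}$ is $\mathbb{P}^{[x]}(d\mathfrak{e})\,\mathbf{p}(x)\,dx$. The translation $v=x+X_{j+1}+\cdots+X_n$ gives the right-hand side.

(ii) By (\ref{RV}), $\mathbf{p}(x)/b_n\leq C$ for $x>\delta n$. By (\ref{Conv}), the quantity under $\mathbb{E}^{[x]}$ is at most each of $1$, $e^{S_{j-1}}$ and $e^{S_{j-1}+x+X_{j+1}+\cdots+X_n}=e^{S_{j-1}+v}$.

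(iii) Fix an environment with $S_n/n\to-a$, and fix $j$ and $v$. Then $x/n\to a>\delta$. So the indicator is eventually $1$, and $\mathbf{p}(x)/b_n\to1$ by (\ref{RV}). Furthermore,
\begin{equation*}
e^x\left(1-f_{n,j}(s)\right)=e^vW_{n,j}(s)\to e^vW_j(s).
\end{equation*}
It remains to apply (\ref{B}) with $s_n=f_{n,j}(s)$ and $h=1-f_{0,j-1}$.
\end{proof}

\subsection{Asymptotics of the generating function}

\begin{lemma}
\label{Lmain} The constant $K$ is finite, and
\begin{equation*}
\lim_{n\to\infty}\frac{\mathbb{E}[1-s^{Z_n}]}{m^nb_n}=K\,\mathbf{E}\left[W(s)^{\rho}\right].
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{Conv}),
\begin{equation*}
(1-f_{0,n}(s))e^{-\rho S_n}\leq(1\wedge e^{S_n})e^{-\rho S_n}\leq Q_n .
\end{equation*}
So, by (\ref{CM}) and Lemma \ref{Lrw}, the event $\{\max_{i\leq n}X_i\leq\delta n\}$ contributes at most $n^{-\beta-2}/b_n=o(1)$ to the ratio. Split its complement according to the first $j$ with $X_j>\delta n$. Lemma \ref{Lkey} (i) gives
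\begin{equation*}
\frac{\mathbb{E}[1-s^{Z_n}]}{m^nb_n}=o(1)+\sum_{j=1}^{n}\mathbf{E}\int1\{X_i\leq\delta n\text{ for all }i<j\}\,R_{n,j}(v,s)\,dv .
\end{equation*}
By Lemma \ref{Lkey} (ii), (iii) and (\ref{Dom}), dominated convergence applies jointly in $j$, the environment and $v$. The limit is $\sum_{j\geq1}\mathbf{E}\int R_j(v,s)\,dv$.

To evaluate it, note that (\ref{CM}) gives
\begin{equation*}
K_j=\mathbf{E}\int e^{-\rho(S_{j-1}+v)}\,\mathbb{E}^{\ast}\left[1-f_{0,j-1}(g(e^v))\right]dv .
\end{equation*}
By (\ref{Conv}) and Hypothesis B, $\mathbb{E}^{\ast}[1-g(\lambda)]\leq\lambda$. Hence this integrand is at most $D_j(v)$, and $K<\infty$. If $W_j(s)=0$, then $R_j(\cdot,s)=0$. Otherwise we shift $v$ by $\log W_j(s)$, which produces the factor $W_j(s)^{\rho}$. Since $W_j(s)$ is independent of $\mathfrak{e}_1,\ldots,\mathfrak{e}_{j-1}$,
\begin{equation}
\mathbf{E}\int R_j(v,s)\,dv=K_j\,\mathbf{E}\left[W(s)^{\rho}\right]. \label{Mass}
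\end{equation}
Summing over $j$ finishes the proof.
\end{proof}

\section{Proof of the Theorems and the Corollary}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Lmain} with $s=0$ and (\ref{Tail}) show that the limit exists and equals $C_0=K\,\mathbf{E}[W(0)^{\rho}]$, where $0<K<\infty$. By Lemma \ref{LW}, it is positive if and only if (\ref{Mom}) holds. Both forms of (\ref{As}) then follow from (\ref{Tail}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $s\in[0,1)$, Lemma \ref{Lmain} shows that
\begin{equation*}
\mathbb{E}\left[s^{Z_n}\,|\,Z_n>0\right]=1-\frac{\mathbb{E}[1-s^{Z_n}]}{\mathbb{P}(Z_n>0)}
\end{equation*}
converges to the function $\Omega(s)$ in (\ref{Const}). Convexity of $f_{n,0}$ gives $(1-s)W(0)\leq W(s)\leq1-s$, and so
\begin{equation*}
(1-s)^{\rho}\leq1-\Omega(s)\leq\frac{(1-s)^{\rho}}{\mathbf{E}[W(0)^{\rho}]}.
\end{equation*}
We have $\Omega(0)=0$ and, by the upper bound, $\Omega(1-)=1$. Thus $\Omega$ generates a proper law on $\{1,2,\ldots\}$. By the lower bound this law has infinite mean, so it is not a point mass.
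\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The event $\{X_j\geq an/2\}$ is determined by $Y_{j,n}$ and is contained in $\{X_j>\delta n\}$. Lemma \ref{Lkey} (i) with $s=0$ therefore gives
\begin{multline*}
\frac{\mathbb{E}\left[F_n(Y_{j,n});Z_n>0,X_j\geq an/2\right]}{m^nb_n}\\
=\mathbf{E}\int F_n(\tilde Y_{j,n}(v))\,1\{v-(S_n-S_j)\geq an/2\}\,R_{n,j}(v,0)\,dv .
\end{multline*}
The indicator tends to $1$ a.s. By Lemma \ref{Lkey} (ii) and (iii), its product with $R_{n,j}(v,0)$ converges to $R_j(v,0)$ in $L^1(\mathbf{P}\otimes dv)$. Hence the right-hand side equals
\begin{equation*}
\mathbf{E}\int F_n(\tilde Y_{j,n}(v))R_j(v,0)\,dv+o(1).
\end{equation*}
For $F_n=1$ this is $C_0\pi_j+o(1)$ by (\ref{Mass}), and i) follows because $\mathbb{P}(Z_n>0)\sim C_0m^nb_n$. Dividing the general formula by the one for $F_n=1$ gives ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
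Apply Theorem \ref{T3} ii) to the indicator of the event that $X_i<an/2$ for all $i<j$. This gives $\mathbb{P}(\varkappa=j\,|\,Z_n>0,X_j\geq an/2)\to1$. Together with i), this proves the first claim, and it allows us to replace $X_{\varkappa}$ by $X_j$ in the second.

Let $H$ be bounded and uniformly continuous. By ii), the conditional mean of $H((X_j-an)/\sqrt n)$ equals
\begin{equation*}
\frac{1}{C_0\pi_j}\int\mathbf{E}\left[H\left(\frac{v+S_j}{\sqrt n}-\frac{S_n+an}{\sqrt n}\right)R_j(v,0)\right]dv+o(1).
\end{equation*}
R\'enyi's form of the central limit theorem \cite{Re} for iid variables with finite variance states that $\mathbf{E}[H(-(S_n+an)/\sqrt n)R]\to\mathbf{E}[H(G)]\,\mathbf{E}[R]$ for every integrable random variable $R$. Since $(v+S_j)/\sqrt n\to0$, dominated convergence in $v$ and (\ref{Mass}) show that the last display tends to $\mathbf{E}[H(G)]$.
\end{proof}

\end{document}
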